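# A short, quantitative proof that tree distance and tree densities control each other

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böker proved that two graphs or graphons are close in tree distance if and only if their tree homomorphism densities are close. His proof uses the compactness of the graphon space and the Grebík–Rocha theory of fractional isomorphism, and it gives no bounds. We give a short direct proof that uses neither. One direction is a maximum principle over rooted trees. The other constructs an approximate fractional isomorphism from a random sample. Both directions come with explicit bounds.

## 1. Introduction

### Definitions

Let each of $X,Y$ be either a finite set with the uniform probability measure or $[0,1]$ with Lebesgue measure. Let $U\colon X^2\to[0,1]$ and $W\colon Y^2\to[0,1]$ be symmetric and measurable. This covers graphs and graphons at once. Define self-adjoint contractions on the real spaces $L^2(X)$ and $L^2(Y)$ by

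$$Af(x)=\int_X U(x,z)f(z)\,dz,\qquad Bg(y)=\int_Y W(y,z)g(z)\,dz .$$

The density of a finite graph $F$ in $U$ is $t(F,U)=\int\prod_{vw\in E(F)}U(x_v,x_w)\prod_v dx_v$.

An operator $S$ between the $L^2$ spaces of two probability spaces is *Markov* if it preserves nonnegativity, $S1=1$ and $S^*1=1$. Products, adjoints and averages of Markov operators are Markov. For $D\colon L^2(Y)\to L^2(X)$, write $\|D\|$ for the operator norm, and put

$$\|D\|_\square=\sup\{|\langle f,Dg\rangle| : 0\le f\le1,\ 0\le g\le 1\}.$$

The two *tree distances* of $U$ and $W$ are

$$\delta_\square=\inf_S\|AS-SB\|_\square,\qquad \delta_2=\inf_S\|AS-SB\|,$$

where $S\colon L^2(Y)\to L^2(X)$ ranges over the Markov operators.

For graphons these are the definitions of $\delta^{\mathcal T}_\square$ and $\delta^{\mathcal T}_{2\to2}$ in [2]. For graphs $G,H$ with $p,q$ vertices and adjacency matrices $A_G,A_H$, the Markov operators are the matrices $S=pM$, where $M\ge0$ has row sums $1/p$ and column sums $1/q$. Then

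$$AS-SB=\tfrac1q\,(qA_GM-pMA_H).$$

Its two norms are $1/(pq)$ times the matrix cut norm, and $1/\sqrt{pq}$ times the spectral norm, of $qA_GM-pMA_H$. So we also recover exactly the definitions for graphs in [2].

### What was known

The following is the main theorem of [2]. It appears there as Theorems 6 and 7 for graphs, and as Corollaries 20 and 21 for graphons.

**Theorem 1 (Böker).** *Let $\delta\in\{\delta_\square,\delta_2\}$ and $\varepsilon>0$.*

1. *(Counting lemma.) For every tree $T$ there is $\eta>0$ such that, for all $U,W$, if $\delta\le\eta$ then $|t(T,U)-t(T,W)|\le\varepsilon$.*
2. *(Inverse counting lemma.) There are $k$ and $\eta>0$ such that, for all $U,W$, if $|t(T,U)-t(T,W)|\le\eta$ for all trees $T$ with at most $k$ vertices, then $\delta\le\varepsilon$.*

(The words "at most" are missing from Corollary 21 of [2], but appear in the theorem from which it is deduced.)

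Theorem 1 is the approximate form of an exact statement: all tree densities agree if and only if $AS=SB$ for some Markov operator $S$. For graphs this is due to Tinhofer [12] and Dvořák [8]; see also [7]. For graphons it is due to Grebík and Rocha [9].

Böker derives Theorem 1 by contradiction from two substantial results:

- the Grebík–Rocha theorem, whose proof uses distributions of iterated degree measures, the Stone–Weierstrass theorem, quotient graphons and the mean ergodic theorem;
- the Lovász–Szegedy compactness theorem [11], whose proof uses the regularity lemma and martingale convergence.

He also uses Riesz–Thorin interpolation and the weak compactness of the set of Markov operators. Later work [3] adds further equivalent notions of closeness and rests on the same two results. I know of no earlier proof that avoids them, and of no explicit bounds. Finding such bounds is an open problem in [2].

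### What is new

We prove the following inequalities directly.

**Theorem 2.** *For all $U$ and $W$:*

**(a)** *Every tree $T$ with $e$ edges satisfies $|t(T,U)-t(T,W)|\le e\sqrt{2\delta_\square}$.*

**(b)** *Let $m\ge1$ be an integer and $k=2m^{2m}$. If $|t(T,U)-t(T,W)|\le\eta$ for all trees $T$ with at most $k$ vertices, then*

$$\delta_\square\le \frac4m+4^k\eta .$$

**(c)** $\delta_\square\le\delta_2\le\sqrt{8\delta_\square}$.

Theorem 1 follows at once, for both norms and for both graphs and graphons. In (b), choose first $m$ large and then $\eta$ small.

Parts (a) and (b) and their proofs are the contribution of this paper. Part (c) is Lemma 17 of [2] with a slightly better constant, and we reprove it without interpolation. Sections 2–4 contain the whole proof. Section 5 gives three supplements, including the Grebík–Rocha equivalence above, which is now a corollary.

Besides the basic properties of Hilbert space operators and conditional expectation, we use two textbook facts.

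**(F1) Markov operators are couplings** [6]. For any pair of random variables $(x,y)$, the map $g\mapsto\mathbb E[g(y)\mid x]$ is Markov. Conversely, every Markov $S\colon L^2(Y)\to L^2(X)$ has this form. To see this, regard $X$ and $Y$ as subsets of $\mathbb R$, and take the pair with joint distribution function $(s,t)\mapsto\langle 1_{\le s},S1_{\le t}\rangle$. By linearity and density, $\mathbb E[f(x)g(y)]=\langle f,Sg\rangle$ for all $f,g$.

**(F2) Maximal coupling.** Two distributions $a,b$ on a finite set can be coupled so that the outcomes differ with probability $\frac12\sum_c|a(c)-b(c)|$.

## 2. The counting lemma: proof of (a)

Fix a Markov operator $S$, let $(x,y)$ be its coupling, and put $D=AS-SB$ and $\gamma=\|D\|_\square$.

Every rooted tree is built from the one-vertex tree $\bullet$ by two operations. The tree $T^+$ is obtained by attaching a new root to the root of $T$. The tree $RT$ is obtained by identifying the roots of $R$ and $T$. The usual rooted densities in $U$ are given by

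$$f_\bullet=1,\qquad f_{T^+}=Af_T,\qquad f_{RT}=f_Rf_T .$$

They take values in $[0,1]$, and $\int f_T=t(T,U)$. Define $g_T$ from $W$ in the same way, and set

$$Z_T=f_T(x)-g_T(y),\qquad d(T)=(\mathbb E Z_T^2)^{1/2}\le1 .$$

Since $\mathbb EZ_T=t(T,U)-t(T,W)$, it suffices to prove

$$d(T)\le e(T)\sqrt{2\gamma},\tag{1}$$

where $e(T)$ is the number of edges, and then take the infimum over $S$.

There is one inequality for each operation. First, $|Z_{RT}|\le|Z_R|+|Z_T|$, so

$$d(RT)\le d(R)+d(T).\tag{2}$$

Second, for any rooted trees $R$ and $T$,

$$\mathbb E[Z_{R^+}Z_T]-\mathbb E[Z_RZ_{T^+}]=\langle f_T,Dg_R\rangle-\langle f_R,Dg_T\rangle\le2\gamma .$$

Indeed, on expanding the left side, the terms involving only $x$ or only $y$ cancel because $A$ and $B$ are self-adjoint. The four mixed terms give the middle expression. Taking $T=R^+$ and applying Cauchy–Schwarz,

$$d(R^+)^2\le d(R)\,d(R^{++})+2\gamma.\tag{3}$$

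Let $\lambda=\sup_{T\ne\bullet}d(T)/e(T)$. We may assume $\lambda>0$. The supremum is attained, because $d\le1$ and there are finitely many rooted trees of each size. Take a maximizer with as few edges as possible, say $e$.

If it were a product of two smaller trees, then by (2) these would also be maximizers. So it has the form $R^+$. By the definition of $\lambda$ and since $d(\bullet)=0$, inequality (3) gives

$$\lambda^2e^2\le\lambda(e-1)\cdot\lambda(e+1)+2\gamma .$$

This says $\lambda^2\le2\gamma$, which is (1). ∎

## 3. The inverse counting lemma: proof of (b)

We describe a point $x$ by a random sample of edges along a tree rooted at $x$. On such samples, $A$ and $B$ are represented by the same operator $L$, which is almost self-adjoint. We then match points of $X$ and $Y$ that produce the same sample, cut off at a random depth.

### Step 1. Sampling

Put $n=m^2$, and consider the infinite rooted tree in which every vertex has $n$ ordered children. Label its vertices $v$ by independent uniform points $x_v\in X$. Given the labels, keep each edge $vw$ independently with probability $U(x_v,x_w)$.

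Let $x$ be the label of the root. Let $\omega$ be the $0/1$ configuration recording which edges were kept; it does not record the labels. Let $\mathcal H$ be the $L^2$ space of the law of $\omega$.

For $i=1,\dots,n$, let $\xi_i\in\{0,1\}$ be the state of the $i$th edge at the root, and let $\omega_i$ be the configuration below the $i$th child. Each $\omega_i$ has the same law as $\omega$. For $\varphi\in\mathcal H$ define

$$P\varphi(x)=\mathbb E[\varphi(\omega)\mid x],\qquad L\varphi(\omega)=\frac1n\sum_{i=1}^n\xi_i\,\varphi(\omega_i).$$

Then $P\colon\mathcal H\to L^2(X)$ is Markov, and $L\colon\mathcal H\to\mathcal H$ has norm at most $1$.

Given $x$, the $n$ terms $\xi_i\varphi(\omega_i)$ are independent. Each has conditional mean $\int U(x,z)P\varphi(z)\,dz=AP\varphi(x)$. Each has conditional second moment at most $\|\varphi\|^2$, since $\omega_i$ is independent of $x$. Therefore

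$$PL=AP\qquad\text{and}\qquad \mathbb E\big[(L\varphi(\omega)-AP\varphi(x))^2\big]\le\|\varphi\|^2/m^2.\tag{4}$$

For $\psi\in\mathcal H$, Cauchy–Schwarz now gives

$$|\langle\psi,(L-P^*AP)\varphi\rangle|=\big|\mathbb E\big[\psi(\omega)\big(L\varphi(\omega)-AP\varphi(x)\big)\big]\big|\le\|\psi\|\,\|\varphi\|/m .$$

Since $P^*AP$ is self-adjoint,

$$\|L-L^*\|\le 2/m.\tag{5}$$

### Step 2. Cutting off at a random depth

For $h\ge0$, let $\Pi_h\colon\mathcal H\to\mathcal H$ be conditional expectation given the first $h$ levels of edges. Put $\Pi_{-1}=0$. The differences $\Delta_h=\Pi_h-\Pi_{h-1}$ are mutually orthogonal projections. Define the self-adjoint Markov operator

$$\Pi=\frac1m\sum_{h=0}^{m-1}\Pi_h .$$

If $\varphi$ depends only on the first $h$ levels, then $L\varphi$ depends only on the first $h+1$. Hence $L\Pi_h=\Pi_{h+1}L\Pi_h$ and $\Delta_{h+1}L\Pi_{h-1}=0$. Together these give $L\Pi_h=\Pi_hL\Pi_h+\Delta_{h+1}L\Delta_h$. Averaging over $h$,

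$$L\Pi=\frac1m\sum_{h=0}^{m-1}\Pi_hL\Pi_h+\frac1mK,\qquad\text{where } K=\sum_{h=0}^{m-1}\Delta_{h+1}L\Delta_h .$$

By orthogonality, $\|K\varphi\|^2\le\sum_h\|\Delta_h\varphi\|^2\le\|\varphi\|^2$. Subtracting from $L\Pi$ its adjoint and using (5), we get

$$\|L\Pi-\Pi L^*\|\le\|L-L^*\|+\frac{2\|K\|}{m}\le\frac4m.\tag{6}$$

### Step 3. Coupling the two samples

Sample $(y,\omega')$ from $W$ just as $(x,\omega)$ was sampled from $U$. The first $m$ levels form a tree with $1+n+\dots+n^m\le k$ vertices.

Let $F$ be a set of edges of this finite tree. The probability that $\omega$ keeps all of $F$ is $t(F,U)$. This is a product of at most $k$ tree densities, so it differs from $t(F,W)$ by at most $k\eta$. By inclusion–exclusion, the probability that $\omega$ keeps exactly $F$ in the first $m$ levels is

$$\sum_{F'\supseteq F}(-1)^{|F'\setminus F|}\,t(F',U),$$

and likewise for $\omega'$. There are at most $3^{k-1}$ pairs $F\subseteq F'$. So the two laws on the first $m$ levels have $\ell^1$-distance at most $3^{k-1}k\eta\le4^k\eta$.

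Couple these two laws by (F2), and complete each sample according to its conditional law. Then $\omega$ and $\omega'$ agree on the first $m$ levels outside an event of probability $\tau\le4^k\eta/2$.

Define $Q\colon\mathcal H\to L^2(Y)$ by $Q\varphi(y)=\mathbb E[\varphi(\omega)\mid y]$. Note that this uses $\omega$, not $\omega'$. By (F1), $Q$ is Markov, and hence so is

$$S=P\,\Pi\,Q^*.$$

Since $AP=PL$,

$$AS-SB=P(L\Pi-\Pi L^*)Q^*+P\Pi(QL-BQ)^*.\tag{7}$$

The operators $P$ and $Q$ are contractions. So by (6), the first term has operator norm at most $4/m$, and hence cut norm at most $4/m$.

For the second term, take $f$ and $g$ with values in $[0,1]$, and put $\varphi=\Pi P^*f$. We may take $\varphi$ to be an everywhere defined $[0,1]$-valued function of the first $m-1$ levels. Then $L\varphi$ is a $[0,1]$-valued function of the first $m$ levels, and

$$\langle f,P\Pi(QL-BQ)^*g\rangle=\mathbb E[L\varphi(\omega)\,g(y)]-\mathbb E[\varphi(\omega)\,Bg(y)].$$

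Replacing $\omega$ by $\omega'$ changes each expectation by at most $\tau$. After this replacement they are equal, by the first identity in (4) applied to $W$; the formula defining $L$ does not involve $U$. So the second term in (7) has cut norm at most $2\tau$. Altogether,

$$\|AS-SB\|_\square\le\frac4m+4^k\eta.\qquad∎$$

## 4. Comparing the norms: proof of (c)

Let $S$ be Markov and $D=AS-SB$. Cauchy–Schwarz gives $\|D\|_\square\le\|D\|$. For the other inequality we use

$$\|Dv\|_1\le4\|D\|_\square\|v\|_\infty,\qquad\|D^*u\|_\infty\le2\|u\|_1 .$$

The first bound follows by splitting $v$ and the sign of $Dv$ into positive and negative parts. For the second, write $D^*=S^*A-BS^*$. The operators $A$ and $B$ have norm at most $1$ from $L^1$ to $L^\infty$, and the conditional expectation $S^*$ contracts both of these norms.

Since $A$ and $B$ are Hilbert–Schmidt, $D^*D$ is a compact positive semidefinite operator. So it has an eigenvector $v\ne0$ with eigenvalue $\|D\|^2$. If $D\ne0$, then $v$ lies in the range of $D^*$ and is therefore bounded. Now

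$$\|D\|^2\|v\|_\infty=\|D^*Dv\|_\infty\le2\|Dv\|_1\le8\|D\|_\square\|v\|_\infty .$$

Divide by $\|v\|_\infty$ and take the infimum over $S$. ∎

This completes the proof of Theorem 2, and hence of Theorem 1.

## 5. Supplements

Nothing in this section is needed for Theorem 1.

### The exact theorem

**Corollary 3 (Grebík–Rocha).** *All tree densities of $U$ and $W$ agree if and only if $AS=SB$ for some Markov operator $S$.*

*Proof.* The "if" direction follows from (a). Conversely, (b) and (c) give Markov operators $S_j$ with $\|AS_j-S_jB\|\to0$. They are contractions between separable Hilbert spaces, so a subsequence converges in the weak operator topology. Its limit $S$ is Markov and satisfies $AS=SB$. ∎

### A linear counting lemma

**Proposition 4.** *Every tree $T$ with $e$ edges satisfies $|t(T,U)-t(T,W)|\le e(e+1)\,\delta_\square$.*

*Proof.* In the notation of Section 2, let

$$r(T)=\|\mathbb E[Z_T\mid x]\|_1=\|f_T-Sg_T\|_1 .$$

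From $f_{T^+}-Sg_{T^+}=A(f_T-Sg_T)+Dg_T$ and $\|Dg_T\|_1\le2\gamma$, we get $r(T^+)\le r(T)+2\gamma$. From

$$Z_{RT}=f_R(x)Z_T+f_T(x)Z_R-Z_RZ_T$$

and (1), we get $r(RT)\le r(R)+r(T)+2\gamma\,e(R)e(T)$. Since $r(\bullet)=0$, induction gives $r(T)\le e(T)(e(T)+1)\gamma$. Finally, $|\mathbb EZ_T|\le r(T)$. ∎

Böker suggests that the factor $e$ might suffice in place of $e(e+1)$. We do not prove that.

### Paths

Böker also proves a companion theorem for the *path distance* $\delta^{\mathcal P}=\inf_S\|AS-SB\|$. Here $S$ ranges over the $L^2$-contractions with $S1=1$ and $S^*1=1$. For graphs these correspond, again through $S=pM$, to his signed fractional overlays.

The path $P_\ell$ with $\ell$ edges has density $\langle1,A^\ell1\rangle$ in $U$. As in [2], telescoping $\langle1,(A^\ell S-SB^\ell)1\rangle$ gives

$$|t(P_\ell,U)-t(P_\ell,W)|\le\ell\,\delta^{\mathcal P}.$$

The inverse statement is proved in [2] by compactness. It too has a direct proof.

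**Proposition 5.** *Let $n\ge1$. If $|t(P_\ell,U)-t(P_\ell,W)|\le\eta$ for all $\ell\le n$, then $\delta^{\mathcal P}\le2/\sqrt n+4\sqrt{2^n\eta}$.*

*Proof.* For $0\le j\le n$, let

$$\chi_j(s)=\binom nj\Big(\frac{1+s}2\Big)^j\Big(\frac{1-s}2\Big)^{n-j},\qquad s_j=\frac{2j}n-1 .$$

On $[-1,1]$ these Bernstein polynomials satisfy $\chi_j\ge0$, $\sum_j\chi_j=1$ and $\sum_j(s-s_j)^2\chi_j(s)\le1/n$.

Put $a_j=\langle1,\chi_j(A)1\rangle$ and $u_j=\chi_j(A)1/\sqrt{a_j}$, with $u_j=0$ if $a_j=0$. Let $P\colon\mathbb R^{n+1}\to L^2(X)$ send the $j$th basis vector to $u_j$, and let $\Lambda=\operatorname{diag}(s_j)$.

Cauchy–Schwarz for the positive semidefinite operator $\chi_j(A)$ gives $\langle f,u_j\rangle^2\le\langle f,\chi_j(A)f\rangle$. Summing over $j$ shows $\|P\|\le1$. Replacing $f$ by $(A-s_j)f$ before summing shows $\|AP-P\Lambda\|\le1/\sqrt n$.

Define $b_j$ and $Q$ from $B$ in the same way. Then $N=PQ^*$ is a contraction with $\|AN-NB\|\le2/\sqrt n$.

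The absolute values of the coefficients of $\chi_j$ sum to at most $\binom nj$, so $\sum_j|a_j-b_j|\le2^n\eta$. With $\rho=\sqrt{2^n\eta}$,

$$\langle1,N1\rangle=\sum_j\sqrt{a_jb_j}\ge\sum_j\min(a_j,b_j)\ge1-\rho^2/2 .$$

Hence $\|N1-1\|\le\rho$ and $\|N^*1-1\|\le\rho$.

Let $J$ send a function to the constant function equal to its mean, on whichever space is required. Then $S=J+(I-J)N(I-J)$ is a contraction with $S1=1$ and $S^*1=1$. Moreover,

$$S-N=(J-NJ)-JN(I-J)$$

has norm at most $2\rho$. Thus $\|AS-SB\|\le2/\sqrt n+4\rho$. ∎

## Sources of ideas

Building rooted trees by the two operations of Section 2 is standard; see [8, 9]. Sampling, inclusion–exclusion and coupling are the pattern of the inverse counting lemma for the cut distance [5]. Bollobás and Riordan [4] use the empirical distribution of the branches of a random tree to recover information about its root. Hladký, Hng and Limbach [10] characterize fractional isomorphism by branching processes, building on [9]. Averaging nested projections to make a commutator small is a familiar device in operator theory, as in the quasicentral approximate units of [1].
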